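# Hopfions of every charge in frustrated magnets, and the sharp field threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fourth-order continuum energy of a frustrated ferromagnet in a field $H>0$. For every Hopf charge $k\ne0$, we prove that a minimizer exists in the class $H^2$ if and only if $H>1/4$. Previously, existence was known for an unspecified infinite set of charges, and for $k=\pm1$ when $H\ge7.69$. The main step is that any two nonconstant critical points attract in a suitable relative position. The same proof gives planar skyrmions of every degree. We also obtain a Vakulenko–Kapitanskii bound that does not degenerate at $H=1/4$.

## 1. Introduction

Let $d\in\{2,3\}$, $e=(0,0,1)$ and
$$\mathcal M=\{m:\mathbb R^d\to\mathbb S^2:\ m-e\in H^2(\mathbb R^d;\mathbb R^3)\}.$$
Each $m\in\mathcal M$ is continuous and tends to $e$ at infinity, so it has a class $Q(m)\in\pi_d(\mathbb S^2)\cong\mathbb Z$. This is the Hopf index if $d=3$ and the degree if $d=2$. Set
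$$\mathcal E_H(m)=\frac12\int_{\mathbb R^d}|\Delta m|^2-|\nabla m|^2+H|m-e|^2,\qquad I_k(H)=\inf\{\mathcal E_H(m):m\in\mathcal M,\ Q(m)=k\}.$$

### Previous results

To my knowledge, the best existing results are the following.

* For $d=3$, Bacho and Melcher [BM] proved that for each $H>1/4$ the infimum $I_k(H)$ is attained for infinitely many $k$. Their argument follows Lin and Yang [LY] and does not identify these charges. They also proved that $I_{\pm1}(H)$ is attained for $H\ge7.69$, and that rescaled unit-charge minimizers converge along subsequences as $H\to\infty$.
* For $d=2$, Li [Li] proved that $I_{\pm1}(H)$ is attained for every $H>1/4$. The same paper gives the large-field limit for these degrees, and a positive lower bound at $H=1/4$ that is independent of $k\neq0$.
* Harland [Ha] proved $I_k(H)\ge C(H)|k|^{3/4}$ for $d=3$, and a linear bound for $d=2$. In both cases the constant tends to zero as $H\downarrow1/4$.

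### New results

**Theorem 1.** *Let $d\in\{2,3\}$ and $H>1/4$.*

1. *$I_k(H)$ is attained for every $k\in\mathbb Z$. Every minimizing sequence has a subsequence that, after translations, converges strongly in $H^2$ to a minimizer.*
2. *$I_{k+l}(H)<I_k(H)+I_l(H)$ for all nonzero integers $k,l$.*

*Both statements also hold for the limit energy $E_0(m)=\frac12\int|\Delta m|^2+|m-e|^2$.*

**Theorem 2.** *Let $d=3$ and $0<H\le1/4$. The only critical point of $\mathcal E_H$ in $\mathcal M$ is $m\equiv e$. Consequently, for every $k\ne0$ and $H>0$,*
$$I_k(H)\text{ is attained}\iff H>\tfrac14 .$$

**Theorem 3.** *There is an absolute constant $c>0$ such that, for all $H\ge1/4$ and $k\in\mathbb Z$,*
$$I_k(H)\ge cH^{1/4}|k|^{3/4}\quad(d=3),\qquad I_k(H)\ge cH^{1/2}|k|\quad(d=2).$$

For $d=3$ this matches the upper bound $CH^{1/4}|k|^{3/4}$ of [BM] uniformly in both parameters.

**Corollary 4.** *Fix any $k\in\mathbb Z$. Let $H_j\to\infty$ and let $m_j$ attain $I_k(H_j)$. Along a subsequence and for suitable $y_j$, the maps $m_j(y_j+H_j^{-1/4}\,\cdot)$ converge in $H^2$ to a minimizer of $E_0$ of charge $k$.*

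Theorem 2 concerns the class $\mathcal M$ used in [BM]. It says nothing about more slowly decaying maps, or about the endpoint in dimension two.

### Method and credit

We glue two solitons at displacement $y$. The energy changes by a term $-W(y)$ plus an exponentially small error, and a rotation of the target reverses the sign of $W$. If no position lowered the energy, $W$ would therefore decay as fast as the error. This would force the product of two holomorphic "far fields" to vanish on a connected complex quadric. We show that neither far field vanishes identically. No explicit competitor or numerical estimate is used.

The plan of deriving attraction from a nonzero tail comes from the Skyrme model. There Manton, Schroers and Singer [MSS] carried it out under regularity hypotheses and a restriction on multipole orders. For planar frustrated magnets, orientation-dependent tail interactions are known in the physics literature [LH]. The splitting in Section 5 is the usual concentration-compactness argument [Lio, LY, BM, Li]. Theorem 2 uses a weighted estimate of Ionescu and Schlag [IS], stated in Section 7.

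## 2. Preliminaries

Put $\beta=H^{-1/2}$. The substitution $m(x)=n(H^{1/4}x)$ gives $\mathcal E_H(m)=H^{1-d/4}E_\beta(n)$, where
$$E_\beta(m)=\tfrac12\mathcal B(m-e,m-e),\qquad \mathcal B(g,h)=\int\Delta g\cdot\Delta h-\beta\,\nabla g:\nabla h+g\cdot h .$$
From now on we work with $E=E_\beta$ for $\beta\ge0$, and write $J_k=J_k(\beta)$ for its infimum in charge $k$. The form $\mathcal B$ corresponds to the operator and symbol
$$L=\Delta^2+\beta\Delta+1,\qquad P(\zeta)=(\zeta\cdot\zeta)^2-\beta\,\zeta\cdot\zeta+1 .$$
Dot products of complex vectors are bilinear throughout.

The condition $H>1/4$ means $\beta<2$. In that case $P(\xi)\ge(1-\beta/2)(1+|\xi|^4)$ on $\mathbb R^d$, so $\mathcal B$ is an equivalent inner product on $H^2$.

For $m\in\mathcal M$ we always write
$$u=m-e=(v,-w),\qquad v=(m_1,m_2),\qquad w=1-m_3=\tfrac12|u|^2=m\cdot u .$$

We use three standard topological facts.

* **(T1)** If $\|m-n\|_\infty<2$, then $Q(m)=Q(n)$. In particular, a map with $Q\ne0$ takes the value $-e$.
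* **(T2)** If $m=e$ outside a ball and $n=e$ on that ball, then $Q(m+n-e)=Q(m)+Q(n)$. This is the group law in $\pi_d(\mathbb S^2)$.
* **(T3)** Both $Q$ and $E$ are invariant under translations, under rotations $\mathsf R_\theta$ of the target about $e$, and under
$$m\mapsto m^\dagger=(m_1,-m_2,m_3)\circ S .$$
Here $S$ is the identity if $d=3$, and a linear reflection if $d=2$. For $d=3$, recall that composing with a self-map of $\mathbb S^2$ multiplies the Hopf index by the square of its degree.

Let $\Pi(z)=z/|z|$. Since $H^2$ is a Banach algebra, the map $\varphi\mapsto\Pi(m+\varphi)-e$ is smooth from a neighbourhood of $0$ in $H^2$ into $H^2$. Approximating $u$ by test functions and projecting, we see that smooth maps equal to $e$ outside a ball are dense in $\mathcal M$. With (T1) and (T2), this gives for $\beta<2$
$$J_{k+l}\le J_k+J_l,\qquad J_0=0. \tag{1}$$

We call $m\in\mathcal M$ *critical* if $\mathcal B(u,\varphi-(\varphi\cdot m)m)=0$ for all $\varphi\in H^2$. Minimizers in a given class are critical, as one sees by differentiating $E(\Pi(m+t\varphi))$ at $t=0$.

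**Lemma 5.** *Let $\beta\ge0$ and let $m$ be critical. Then $u\in H^s$ for every $s$, and*
$$Lu=\lambda m,\qquad \lambda=-\Delta|\nabla u|^2-2\sum_i\partial_i(\partial_iu\cdot\Delta u)+|\Delta u|^2-\beta|\nabla u|^2+\tfrac12|u|^2. \tag{2}$$
*In particular $Lv=\lambda v$, and $u$, $\lambda$ and all their derivatives are bounded and tend to zero at infinity.*

*Proof.* Define $\lambda\in H^{-2}$ by $\langle\lambda,\phi\rangle=\mathcal B(u,\phi m)$. Criticality says that $Lu=\lambda m$. The formula for $\lambda$ follows from $m\cdot\partial_im=0$ and $m\cdot\Delta m=-|\nabla m|^2$.

Multiplication $H^{s_1}\times H^{s_2}\to H^t$ is continuous when $s_1+s_2\ge0$, $t\le\min(s_1,s_2)$ and $t<s_1+s_2-d/2$. Hence, if $u\in H^s$ with $s\ge2$, then
$$|\nabla u|^2\in H^{s-7/4},\qquad\partial_iu\cdot\Delta u\in H^{s-11/4},\qquad|\Delta u|^2\in H^{s-15/4}.$$
So $\lambda$ and $\lambda u$ lie in $H^{s-15/4}$. The equation $(\Delta^2+1)u=\lambda e+\lambda u-\beta\Delta u$ now gives $u\in H^{s+1/4}$. Iterating proves the lemma. ∎

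Outside a large ball we have $w=1-\sqrt{1-|v|^2}$. For critical $m$, the chain rule therefore gives
$$\sum_{i\le n}|\nabla^iu|\le C_n\sum_{i\le n}|\nabla^iv|\qquad\text{for large }|x|. \tag{3}$$

## 3. The far field of a critical point

In Sections 3–5 we assume $0\le\beta<2$. Put
$$a=\tfrac12\sqrt{2-\beta},\qquad b=\tfrac12\sqrt{2+\beta},\qquad\kappa=a+ib .$$
Then $a^2+b^2=1$, $\kappa^2\notin\mathbb R$, and $P(\zeta)=(\zeta\cdot\zeta+\kappa^2)(\zeta\cdot\zeta+\bar\kappa^2)$. Define
$$T_\gamma=\{\zeta\in\mathbb C^d:|\operatorname{Im}\zeta|<\gamma\},\qquad\Sigma=\{\zeta\cdot\zeta=-\kappa^2\},\qquad\Sigma_\gamma=\Sigma\cap T_\gamma .$$
The zero set of $P$ is the disjoint union of $\Sigma$ and its complex conjugate $\overline\Sigma$, and $\nabla P\ne0$ on this set.

**Lemma 6.** *$P$ has no zeros in $T_a$. For $\gamma>a$, the set $\Sigma_\gamma$ is a nonempty connected complex manifold.*

*Proof.* The points of $\Sigma$ are exactly
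$$\zeta=i\kappa\big(\sqrt{1+|q|^2}\,\omega+iq\big),\qquad\omega\in\mathbb S^{d-1},\quad q\in\mathbb R^d,\quad q\perp\omega .$$
For such a point, $\operatorname{Im}\zeta=a\sqrt{1+|q|^2}\,\omega-bq$, so $|\operatorname{Im}\zeta|^2=a^2+|q|^2$. Thus $\Sigma_a$ is empty. For $\gamma>a$, the set $\Sigma_\gamma$ is a disc bundle over $\mathbb S^{d-1}$, which is connected since $d\ge2$. ∎

Let $\mathcal D_\gamma$ be the space of smooth functions all of whose derivatives, including order zero, are $O(e^{-\alpha|x|})$ for every $\alpha<\gamma$. Write $\hat g(\zeta)=\int e^{-ix\cdot\zeta}g\,dx$.

By the Paley–Wiener contour shift, $g\in\mathcal D_\gamma$ if and only if $\hat g$ is holomorphic in $T_\gamma$ and decays faster than every power of $|\zeta|$, uniformly in each smaller tube.

For critical $m$, formulas (2) and (3) show that
$$v\in\mathcal D_\gamma\quad\Longrightarrow\quad u\in\mathcal D_\gamma,\qquad w,\lambda\in\mathcal D_{2\gamma},\qquad f:=Lv=\lambda v\in\mathcal D_{3\gamma}. \tag{4}$$

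**Lemma 7.** *If $m$ is critical, then $v\in\mathcal D_a$.*

*Proof.* Let $\hat G=1/P$. In every tube smaller than $T_a$ we have $|1/P|\le C(1+|\zeta|)^{-4}$. Since $d\le3$, a contour shift gives $|G(x)|\le C_\alpha e^{-\alpha|x|}$ for every $\alpha<a$.

Fix $0<\alpha<a$ and let $\rho_R(x)=e^{\alpha\min(|x|,R)}$. Then $\rho_R(x)\le e^{\alpha|x-y|}\rho_R(y)$. Since $v=G*(\lambda v)$ and $\lambda\to0$ at infinity,
$$\|\rho_Rv\|_\infty\le\|e^{\alpha|\cdot|}G\|_1\,\|\rho_R\lambda v\|_\infty\le\tfrac12\|\rho_Rv\|_\infty+C,$$
with $C$ independent of $R$. Letting $R\to\infty$ gives $|v|\le2Ce^{-\alpha|x|}$.

All derivatives of $v$ are bounded. Their decay follows from the interpolation inequality $\|v\|_{C^j}\le C\|v\|_{C^0}^{1-j/n}\|v\|_{C^n}^{j/n}$ on unit balls, with $n$ large. ∎

By (4), $\hat f$ is holomorphic in $T_{3a}$. We define the *far field* of $m$ as the holomorphic map
$$F=\hat f|_{\Sigma_{3a}}:\Sigma_{3a}\to\mathbb C^2 .$$

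**Proposition 8.** *If $m$ is critical and $F\equiv0$, then $m\equiv e$.*

*Proof.* **Step 1: $v$ decays faster than every exponential.** Suppose $v\in\mathcal D_\gamma$ with $\gamma\ge a$. Then $f\in\mathcal D_{3\gamma}$. By Lemma 6 and the identity theorem, $\hat f$ vanishes on $\Sigma_{3\gamma}$. Since $f$ is real, $\hat f(-\bar\zeta)=\overline{\hat f(\zeta)}$. So $\hat f$ also vanishes on $\overline\Sigma\cap T_{3\gamma}$.

Because $\nabla P\ne0$ on the zero set of $P$, the quotient $\hat f/P$ is holomorphic in $T_{3\gamma}$. It extends $\hat v$. In each smaller closed tube we have $|P|\ge1$ outside a compact set, so the quotient decays rapidly there. Hence $v\in\mathcal D_{3\gamma}$.

Starting from Lemma 7 and iterating, we find that $v$ and $\lambda$ belong to every $\mathcal D_\gamma$. In particular, $\hat v$ and $\hat\lambda$ are entire.

**Step 2: $v=0$.** We use a variant of Malgrange's classical division lemma. Fix a unit vector $\nu\in\mathbb R^d$ and $\tau>0$, and put
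$$M_\tau=\sup_{\xi\in\mathbb R^d}|\hat v(\xi+i\tau\nu)|<\infty .$$
For $\zeta=\xi+i\tau\nu$ and $z\in\mathbb C$ with $|z|=1$, the equation $Lv=\lambda v$ gives
$$\big|P(\zeta+z\nu)\,\hat v(\zeta+z\nu)\big|=(2\pi)^{-d}\Big|\int_{\mathbb R^d}\hat\lambda(\eta+z\nu)\,\hat v(\zeta-\eta)\,d\eta\Big|\le C_\lambda M_\tau, \tag{5}$$
where $C_\lambda$ does not depend on $\xi$, $z$ or $\tau$.

The polynomial $p(z)=P(\zeta+z\nu)=z^4+4(\zeta\cdot\nu)z^3+\cdots$ has roots $z_1,\dots,z_4$ with sum $-4\zeta\cdot\nu$. We may thus assume $|z_1|\ge\tau$. The polynomial
$$\tilde p(z)=(z-z_1)\prod_{j=2}^4(1-\bar z_jz)$$
satisfies $|\tilde p|=|p|$ on the unit circle and $|\tilde p(0)|\ge\tau$.

Apply the maximum principle to $\tilde p(z)\hat v(\zeta+z\nu)$. By (5) we get $\tau|\hat v(\zeta)|\le C_\lambda M_\tau$, and so $\tau M_\tau\le C_\lambda M_\tau$. For $\tau>C_\lambda$ this forces $M_\tau=0$, hence $v=0$. By continuity, $m\equiv e$. ∎

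## 4. Any two solitons attract

Let $m$ and $\tilde m$ be critical. A tilde marks the quantities belonging to $\tilde m$, and $g_y$ denotes $g(\cdot-y)$. Put
$$W(y)=\mathcal B(v,\tilde v_y)=\int\lambda\,v\cdot\tilde v_y=\int\tilde\lambda_y\,v\cdot\tilde v_y .$$

**Lemma 9.** *For large $|y|$, the map $M=\Pi(m+\tilde m_y-e)$ lies in $\mathcal M$, has charge $Q(m)+Q(\tilde m)$, and satisfies*
$$E(M)=E(m)+E(\tilde m)-W(y)+O(e^{-3a|y|/2}).$$

*Proof.* Since $|x|+|x-y|\ge|y|$, for $g,h\in\mathcal D_\gamma$ and $0<\alpha<\gamma$ we have
$$\|g\,h_y\|_{H^2}+\|g\,h_y\|_{L^1}\le Ce^{-\alpha|y|}. \tag{6}$$
Put
$$\epsilon=e^{-3a|y|/4},\qquad U=u+\tilde u_y,\qquad N=e+U,\qquad s=u\cdot\tilde u_y .$$
The constraints $|e+u|=|e+\tilde u_y|=1$ give $|N|^2=1+2s$. By (6), $\|s\|_{H^2}=O(\epsilon)$. Expanding $(1+2s)^{-1/2}$ in the algebra $H^2$, we get
$$M-e=U-sN+O_{H^2}(\epsilon^2).$$
Therefore
$$E(M)=E(m)+E(\tilde m)+\mathcal B(u,\tilde u_y)-\mathcal B(U,sN)+O(\epsilon^2). \tag{7}$$

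Since $w,\tilde w\in\mathcal D_{2a}$, estimate (6) gives
$$\mathcal B(u,\tilde u_y)=W(y)+\int(Lw)\,\tilde w_y=W(y)+O(\epsilon^2).$$

Next, $LU=\lambda m+\tilde\lambda_y\tilde m_y$. Also $m\cdot N=1+m\cdot\tilde u_y$ and $\tilde m_y\cdot N=1+\tilde m_y\cdot u$. Hence
$$\mathcal B(U,sN)=\int(\lambda+\tilde\lambda_y)\,s+\int s\,\big(\lambda\,m\cdot\tilde u_y+\tilde\lambda_y\,\tilde m_y\cdot u\big).$$
The last integral is $O(\epsilon^2)$, by the Cauchy–Schwarz inequality and (6). In the first integral, write $s=v\cdot\tilde v_y+w\tilde w_y$. The first summand contributes exactly $2W(y)$, and the second contributes $O(\epsilon^2)$. Substituting in (7) proves the energy expansion.

For the charge, choose $n,\tilde n\in\mathcal M$ that equal $e$ outside a ball and are uniformly within $1/4$ of $m$ and $\tilde m$. For large $|y|$ we have $\|M-(n+\tilde n_y-e)\|_\infty<1$. Now apply (T1) and (T2). ∎

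**Proposition 10.** *If $m$ and $\tilde m$ are nonconstant critical points, then*
$$J_{Q(m)+Q(\tilde m)}<E(m)+E(\tilde m).$$

*Proof.* Write $F_\pm=F_1\pm iF_2$. Replacing $m$ by $m^\dagger$ replaces $F_\pm$ by $F_\mp\circ S$, and it preserves criticality, energy and charge. By Proposition 8 we may therefore assume that
$$F_+\not\equiv0\quad\text{and}\quad\tilde F_-\not\equiv0\qquad\text{on }\Sigma_{3a}. \tag{8}$$

Suppose the proposition is false. Apply Lemma 9 to $m$ and $\mathsf R_\theta\tilde m$. The interaction term is
$$W_\theta(y)=\int f(x)\cdot\mathsf R_\theta\tilde v(x-y)\,dx,$$
and we obtain $W_\theta(y)\le C_\theta e^{-3a|y|/2}$ for all large $|y|$. Since $W_{\theta+\pi}=-W_\theta$ and $W_\theta$ is bounded, it follows that
$$|W_\theta(y)|\le C'_\theta\,e^{-3a|y|/2}\qquad\text{for all }y\in\mathbb R^d .$$
Thus $\widehat{W_\theta}$ is holomorphic in $T_{3a/2}$.

For real $\zeta$ we have $\widehat{W_\theta}(\zeta)=\hat f(\zeta)\cdot\mathsf R_\theta\hat{\tilde v}(-\zeta)$. Since $P$ is even,
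$$P(\zeta)\,\widehat{W_\theta}(\zeta)=\hat f(\zeta)\cdot\mathsf R_\theta\hat{\tilde f}(-\zeta).$$
By analytic continuation this identity holds throughout $T_{3a/2}$. Its left side vanishes on $\Sigma_{3a/2}$. On that set, for every $\theta$, we therefore have
$$e^{-i\theta}F_+(\zeta)\tilde F_-(-\zeta)+e^{i\theta}F_-(\zeta)\tilde F_+(-\zeta)=0 .$$
Hence $F_+(\zeta)\tilde F_-(-\zeta)=0$ on $\Sigma_{3a/2}$. This is a nonempty open subset of the connected complex manifold $\Sigma_{3a}=-\Sigma_{3a}$. By the identity theorem, one of the two factors vanishes identically on $\Sigma_{3a}$. This contradicts (8). ∎

## 5. Proofs of Theorem 1 and Corollary 4

**Lemma 11.** *Let $(m_j)$ be a minimizing sequence for $J_k$, and suppose $u_j\rightharpoonup u$ in $H^2$. Then $m=e+u\in\mathcal M$ and*
$$J_k\ge E(m)+J_{k-Q(m)} .$$

*Proof.* By Rellich's theorem, $u_j\to u$ locally uniformly and in $W^{1,4}_{\rm loc}$. In particular $m\in\mathcal M$. Integration by parts gives $E(m)=\int q(u)$ with the nonnegative density
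$$q(u)=\tfrac12\big|\Delta u+\tfrac\beta2u\big|^2+\tfrac12\big(1-\tfrac{\beta^2}4\big)|u|^2 .$$

Let $0<\varepsilon<1/4$. For all large $R$, each of
$$\sup_{|x|\ge R}|u|,\qquad\|\nabla u\|_{L^4(|x|>R)},\qquad\int_{|x|>R}q(u)$$
is less than $\varepsilon/2$. The sequence $(u_j)$ is bounded in $H^2$. By the pigeonhole principle, there are such an $R$ and a subsequence with $\|u_j\|_{H^2(\Omega)}\le\varepsilon$, where $\Omega=\{R<|x|<R+2\}$. For large $j$ we also have $\|u_j\|_{L^\infty(\Omega)}\le\varepsilon$ and $\|\nabla u_j\|_{L^4(\Omega)}\le\varepsilon$.

Choose smooth cutoffs $\chi',\chi''$ with values in $[0,1]$ and $C^2$ bounds independent of $R$, such that:

* $\chi'=1$ on $B_R$ and $\chi'=0$ outside $B_{R+1}$;
* $\chi''=0$ on $B_{R+1}$ and $\chi''=1$ outside $B_{R+2}$.

Put $m_j'=\Pi(e+\chi'u_j)$ and $m_j''=\Pi(e+\chi''u_j)$. For large $j$, (T1) gives $Q(m_j')=Q(m)$ and $Q(m_j'+m_j''-e)=k$. By (T2), $Q(m_j'')=k-Q(m)$.

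The chain rule gives $\|m_j''-e\|_{H^2(\Omega)}\le C\varepsilon$, with $C$ independent of $R$ and $\varepsilon$. Since $q\ge0$,
$$E(m_j)\ge\int_{B_R}q(u_j)+E(m_j'')-C\varepsilon^2\ge\int_{B_R}q(u_j)+J_{k-Q(m)}-C\varepsilon^2 .$$
Weak lower semicontinuity yields $J_k\ge E(m)+J_{k-Q(m)}-\varepsilon-C\varepsilon^2$. Let $\varepsilon\to0$. ∎

*Proof of Theorem 1.* We treat all $0\le\beta<2$, which includes $E_0$. The case $k=0$ follows from coercivity.

Let $k\ne0$ and let $(m_j)$ be any minimizing sequence. By (T1), we may translate so that $m_j(0)=-e$. Pass to a subsequence with weak limit $m$. Then $m(0)=-e$, so $E(m)>0$.

Put $l=Q(m)$. Lemma 11 and (1) give
$$J_k\ge E(m)+J_{k-l}\ge J_l+J_{k-l}\ge J_k .$$
So $m$ attains $J_l$, and $J_k=J_l+J_{k-l}$. Moreover $l\ne0$, because $J_l=E(m)>0=J_0$.

Suppose $l\ne k$. The same argument applied to $k-l$ gives $l'\ne0$ such that $J_{l'}$ is attained and $J_{k-l}=J_{l'}+J_{k-l-l'}$. Minimizers of charges $l$ and $l'$ are nonconstant critical points. Proposition 10 and (1) now give
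$$J_k=J_l+J_{l'}+J_{k-l-l'}>J_{l+l'}+J_{k-l-l'}\ge J_k,$$
which is a contradiction.

Hence $l=k$ and $E(m)=J_k=\lim E(m_j)$. Weak convergence together with convergence of the Hilbert norm defined by $\mathcal B$ gives $u_j\to u$ in $H^2$. This proves part 1. Part 2 follows by applying Proposition 10 to minimizers of charges $k$ and $l$. ∎

*Proof of Corollary 4.* We have $\|\nabla u\|_2^2\le\|u\|_2\|\Delta u\|_2\le E_0(m)$, so $(1-\beta/2)E_0\le E_\beta\le E_0$. A minimizer $n$ for $J_k(\beta)$ therefore satisfies $E_0(n)\le(1-\beta/2)^{-1}J_k(0)$. Thus the rescaled maps form a minimizing sequence for $J_k(0)$, and Theorem 1 for $E_0$ applies. ∎

## 6. Proof of Theorem 3

At $\beta=2$ the energy is $E_2(m)=\frac12\|(\Delta+1)u\|_2^2$. This quadratic form is not coercive on $H^2$, but it is coercive on nonnegative functions. The proof uses a Helmholtz mean-value identity. Li [Li] used such an identity at a single point to obtain the planar energy barrier.

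**Lemma 12.** *If $g\in H^2(\mathbb R^d)$ and $g\ge0$, then $\|g\|_2\le C\|(\Delta+1)g\|_2$.*

*Proof.* Take a radial fundamental solution $\Phi$ of $\Delta+1$ and a radius $\rho$ with $\Phi(\rho)=0$ and $\Phi'(\rho)<0$:

* for $d=3$, take $\Phi(r)=-\cos r/(4\pi r)$ and $\rho=3\pi/2$;
* for $d=2$, take $\Phi=Y_0/4$, with $\rho$ the second positive zero of the Bessel function $Y_0$.

Then $K=\Phi\,\mathbf 1_{B_\rho}$ is integrable, and
$$(\Delta+1)K=\delta_0+|\Phi'(\rho)|\,\sigma_\rho,$$
where $\sigma_\rho$ is surface measure on $\partial B_\rho$. Hence $0\le g\le K*(\Delta+1)g$. Young's inequality finishes the proof. ∎

*Proof of Theorem 3.* For $\beta\le2$ we have $E_\beta\ge E_2$, so it suffices to bound $E=E_2(m)$ from below. By density we may assume that $m$ is smooth and equals $e$ outside a ball. Lemma 12 applied to $w$, and the identity $|\nabla m|^2=w-m\cdot(\Delta+1)u$, give
$$\|w\|_2^2+\|\nabla m\|_4^4\le CE .$$

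Fix a smooth two-form $\omega$ on $\mathbb S^2$ that has integral $1$ and is supported in the southern hemisphere. Put $\Theta=m^*\omega$. Since $w\ge1$ wherever $\Theta\ne0$, we have both $|\Theta|\le C|\nabla m|^2$ and $|\Theta|\le Cw|\nabla m|^2$. Therefore
$$\|\Theta\|_2^2\le CE,\qquad\|\Theta\|_1\le CE .$$

If $d=2$, then $|Q|=|\int\Theta|\le CE$.

If $d=3$, Whitehead's formula gives $Q=\int A\wedge\Theta$, where $A$ is the Coulomb potential with $dA=\Theta$. The Sobolev inequality gives $\|A\|_6\le C\|\Theta\|_2$. As in the Vakulenko–Kapitanskii argument,
$$|Q|\le\|A\|_6\|\Theta\|_{6/5}\le C\|\Theta\|_2^{4/3}\|\Theta\|_1^{2/3}\le CE^{4/3}.$$
Undoing the scaling proves the theorem. ∎

## 7. Proof of Theorem 2

Now $d=3$ and $\beta\ge2$. Then $L=(\Delta+p)(\Delta+p')$ with $p,p'>0$ and $pp'=1$. Let $m$ be critical. We first show that $v$ decays faster than every power of $|x|$, and then that it vanishes.

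Let $A_0=\{|x|\le1\}$ and $A_j=\{2^{j-1}\le|x|\le2^j\}$ for $j\ge1$. We use the following published estimate.

**Theorem (Ionescu–Schlag [IS, Theorem 1.2]).** *Let $p>0$, $N\ge0$, $\gamma\in(0,1]$, and put $\mu(x)=\big(\frac{1+|x|^2}{1+\gamma|x|^2}\big)^{N/2}$. For $g\in H^2(\mathbb R^3)$ and $\psi=(\Delta+p)g$,*
$$\|\mu g\|_4+\sup_j2^{-j/2}\|\mu g\|_{L^2(A_j)}\le C\min\Big\{\|\mu\psi\|_{4/3},\ \sum_j2^{j/2}\|\mu\psi\|_{L^2(A_j)}\Big\}, \tag{9}$$
*where $C$ depends only on $p$ and $N$.*

In [IS] the estimate is stated as $\|\mu g\|_{X^*}\le C\|\mu\psi\|_X$, for $g\in X^*$ with $R^{-1}\int_{R\le|x|\le2R}|g|^2\to0$. These hypotheses hold for $g\in H^2$. Up to constants, the $X^*$ norm dominates the left side of (9), and the right side of (9) dominates the $X$ norm.

**Step 1: rapid decay when $\beta>2$.** Here $p\ne p'$. Put $g=(\Delta+p')v$ and $g'=(\Delta+p)v$. Then
$$(\Delta+p)g=(\Delta+p')g'=\lambda v,\qquad g-g'=(p'-p)v .$$
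By (9) and Hölder's inequality,
$$\|\mu v\|_4\le C\|\mu\lambda v\|_{4/3}\le C\|\lambda\|_{L^2(|x|>R)}\|\mu v\|_4+C_R,$$
with constants independent of $\gamma$. Take $R$ large, absorb the first term, and let $\gamma\to0$. This gives $|x|^Nv\in L^4$ for every $N$.

**Step 2: an initial decay rate when $\beta=2$.** Now $L=(\Delta+1)^2$, and the double root costs a factor $|x|$. We recover this factor from the sphere constraint.

From $Lv=\lambda v$, $Lw=-\lambda(1-w)$ and $|v|^2=2w-w^2$, we get
$$v\cdot Lv+2\,wLw=\lambda w^2. \tag{10}$$
For $R\ge1$ let $\chi=\chi_0(\cdot/R)$, where $\chi_0$ is smooth, $0\le\chi_0\le1$, $\chi_0=0$ on $B_{1/2}$, and $\chi_0=1$ outside $B_1$. For real $g\in H^4$,
$$\|(\Delta+1)(\chi g)\|_2^2=\int\chi^2g\,Lg-\frac12\int g\,[\chi,[\chi,L]]\,g .$$
The double commutator is a differential operator of order at most two. Each of its coefficients is a linear combination of products of two derivatives of $\chi$ of positive order. So the coefficients are $O(R^{-2})$ and vanish on $B_{R/2}$.

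Apply this identity to $w$ and to the components of $v$, and use (10). We obtain
$$2\|(\Delta+1)(\chi w)\|_2^2\le\sup_{|x|\ge R/2}|\lambda|\ \|\chi w\|_2^2+CR^{-2}\|u\|_{H^2(|x|>R/2)}^2 .$$
Since $\chi w\ge0$, Lemma 12 bounds the left side below by $c\|\chi w\|_2^2$. For large $R$ the first term on the right can be absorbed. Hence $\|w\|_{L^2(|x|>R)}=o(R^{-1})$. Since $|v|^2\le2w$,
$$\|v\|_{L^4(|x|>R)}=o(R^{-1/2}). \tag{11}$$

Because $\lambda$ is bounded, interior elliptic estimates for $Lv=\lambda v$ give $\|v\|_{W^{4,4}(B_1(x))}\le C\|v\|_{L^4(B_2(x))}$, uniformly in $x$. By (2) and (3), $|\lambda|\le C\sum_{i\le3}|\nabla^iv|^2$ for large $|x|$. Summing over a cover by unit balls with bounded overlap, we get
$$\|\lambda\|_{L^2(|x|>R+3)}\le C\|v\|_{L^4(|x|>R)}^2=o(R^{-1}). \tag{12}$$

**Step 3: rapid decay when $\beta=2$.** Put $h=(\Delta+1)v$, so that $(\Delta+1)h=\lambda v$. Define
$$X_j=2^{j/2}\|v\|_{L^4(A_j)},\qquad Z_j=2^j\|h\|_{L^2(A_j)},\qquad\delta_j=2^j\|\lambda\|_{L^2(A_j)} .$$
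By (11) and (12), the sequence $(X_j)$ is bounded and $\delta_j\to0$.

Fix $N\ge2$. For $\gamma=4^{-j}$, the weight $\mu$ is comparable to $2^{N\min(j,l)}$ on $A_l$, with constants depending only on $N$. Apply (9) to $v$ using the second entry of the minimum, and to $h$ using the first. With Hölder's inequality this gives
$$X_j\le C\sum_l2^{(j-l)/2-N(j-l)_+}Z_l,\qquad Z_j\le C\sum_l2^{3(j-l)/2-N(j-l)_+}\,\delta_lX_l .$$

For $n\in\mathbb N$ let $\omega_j=2^{(N-2)\min(j,n)}$. Then $\omega_j\le2^{(N-2)(j-l)_+}\omega_l$. The sequences $2^{i/2-2i_+}$ and $2^{3i/2-2i_+}$ are summable over $i\in\mathbb Z$. Therefore
$$\sup_j\omega_jX_j\le C\sup_j\omega_jZ_j\le C'\sup_j\omega_j\delta_jX_j<\infty,$$
with $C'$ independent of $n$.

Choose $j_0$ such that $C'\delta_j\le1/2$ for $j>j_0$. Absorbing these indices gives
$$\sup_j\omega_jX_j\le2C'\max_{j\le j_0}2^{(N-2)j}\delta_jX_j .$$
Letting $n\to\infty$ yields $X_j=O(2^{-(N-2)j})$. Since $N$ is arbitrary, we again have $|x|^Nv\in L^4$ for every $N$.

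**Step 4: vanishing.** In both cases all derivatives of $v$ are bounded, so interpolation on unit balls shows that $v$ is a Schwartz function. By (2) and (3), so is $\lambda$.

We use a classical Carleman inequality (see [Hö, §14.7]). For real Schwartz $g$ and $p,\tau>0$,
$$2p\tau\int|x|^\tau g^2\le\int|x|^{\tau+2}\,|(\Delta+p)g|^2. \tag{13}$$
Here is its short proof. Put $|x|=e^t$, $\sigma=(\tau+1)/2$ and $\phi=e^{\sigma t}g$. The right side of (13) equals $\|\mathcal S\phi-\tau\partial_t\phi\|^2_{L^2(\mathbb R\times\mathbb S^2)}$, where
$$\mathcal S=\partial_t^2+\sigma^2-\sigma+\Delta_{\mathbb S^2}+pe^{2t}.$$
This is at least $-2\tau\langle\mathcal S\phi,\partial_t\phi\rangle=2p\tau\iint e^{2t}\phi^2$, which is the left side of (13). There are no boundary terms, because $\phi$ and its derivatives decay exponentially as $t\to-\infty$ and faster than any exponential as $t\to+\infty$.

Apply (13) to the components of $v$. Then apply it to the components of $(\Delta+p)v$, with $p'$ and $\tau+2$ in place of $p$ and $\tau$. Since $pp'=1$ and $Lv=\lambda v$,
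$$4\tau(\tau+2)\int|x|^\tau|v|^2\le\int|x|^{\tau+4}|\lambda v|^2\le\big\||x|^2\lambda\big\|_\infty^2\int|x|^\tau|v|^2 .$$
Taking $\tau$ large gives $v=0$, and so $m\equiv e$.

A minimizer of nonzero charge would be a nonconstant critical point, so none exists for $0<H\le1/4$. Together with Theorem 1, this proves Theorem 2. ∎
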